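\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of Fast Sampling for $b$-Matchings\\ and Log-Concave Holant Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Gu proved spectral independence and $O(n\log n)$ mixing of the Glauber dynamics for Holant problems on bounded-degree graphs whose signatures are log-concave and positive at zero. This covers $b$-matchings and $b$-edge covers for every $b$. Their proof analyzes a recursive coupling and then invokes the local-to-global theorem for entropy of Chen, Liu and Vigoda. We give a short, self-contained proof of their full theorem, with explicit constants, that needs neither a coupling nor a local-to-global theorem.

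Spectral independence comes from one identity between vectors of marginals, distilled from the Chen--Gu recursion. The main new ingredient is a direct passage from influence bounds to the log-Sobolev inequality: delete each occupied edge with probability $s$, and apply Gr\"onwall's inequality in $s$.
\end{abstract}

\section{Introduction}

\subsection{\texorpdfstring{$b$}{b}-Matchings and \texorpdfstring{$b$}{b}-edge covers}

Fix a graph $G=(V,E)$ with $n$ vertices and $m$ edges. Write $E_v$ for the set of edges at $v$, and put $d_v=|E_v|$ and $\deg_S(v)=|S\cap E_v|$ for $S\subseteq E$. Given thresholds $\bm b\in\bN^V$, call $S$ a \emph{$\bm b$-matching} if $\deg_S(v)\le b_v$ for all $v$. At fugacity $\lambda>0$, the Gibbs distribution gives each $\bm b$-matching $S$ probability proportional to $\lambda^{|S|}$. The sets with $\deg_S(v)\ge b$ for all $v$ are the \emph{$b$-edge covers}. Taking complements reduces them to $\bm b$-matchings, with $b_v=d_v-b$ and fugacity $1/\lambda$. A step of the \emph{Glauber dynamics} resamples the state of a uniformly random edge, given the states of all the others.

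Polynomial-time sampling of ordinary matchings goes back to Jerrum and Sinclair \cite{JS89}, and $O(n\log n)$ mixing at bounded degree is due to Chen, Liu and Vigoda \cite{CLV21}. Canonical paths handle $b$-matchings for $b\le7$ and $b$-edge covers for $b\le2$ \cite{HLZ16}. For bounded degree, Chen and Gu removed all restrictions on the thresholds.

\begin{theorem}[$\bm b$-Matchings \cite{CG24}]\label{thm:matching}
On graphs of maximum degree $\Delta$, for all $\bm b\in\bN^V$ and $\lambda>0$, the Gibbs distribution on $\bm b$-matchings is $O_{\Delta,\lambda}(1)$-spectrally independent and its Glauber dynamics has mixing time $O_{\Delta,\lambda}(n\log n)$.
\end{theorem}

\subsection{Holant problem with log-concave signatures}

Give each vertex a nonnegative \emph{signature} $f_v=[f_v(0),\dots,f_v(d_v)]$ and each edge a weight $\lambda_e>0$. The Gibbs distribution of the \emph{Holant problem} $(G,\bm f,\bm\lambda)$ is
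\[
\mu(S)\propto\prod_{v\in V}f_v(\deg_S(v))\prod_{e\in S}\lambda_e,\qquad S\subseteq E .
\]
A signature $f$ is \emph{log-concave} if its support is an interval and $f(k)^2\ge f(k-1)f(k+1)$ for all interior $k$. The indicator of $\{k\le b_v\}$ is an example. The main theorem of \cite{CG24} extends Theorem~\ref{thm:matching} to all log-concave signatures with $f_v(0)>0$. We state it precisely as Theorem~\ref{thm:holant}, and our purpose is to prove it more simply.

The proof in \cite{CG24} has two stages. The first constructs a recursive coupling, modeled on \cite{CZ23}, checks its validity, estimates its stopping probability, and converts the resulting Wasserstein bound into spectral independence. The second applies the theorem of \cite{CLV21,BCC22}, which rests on local-to-global entropy contraction, block factorization of entropy, and a percolation estimate for random blocks. Later work builds on the same coupling, for deterministic counting \cite{HLQZ24} and for degree-free bounds on spectral independence and relaxation time \cite{CCZ26}.

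For the first stage we keep the key idea of Chen and Gu, which is to branch on an edge whose marginal moves in the right direction, and we reprove their marginal bounds. A stronger induction hypothesis then lets one linear identity do the work of the coupling and all of its analysis (Proposition~\ref{prop:shift}). The second stage is replaced entirely by the criterion below. The only outside facts we use are the inequalities of Jensen, Pinsker and Gr\"onwall.

\subsection{Log-Sobolev inequality for downward closed families}

Let $\mu$ be any distribution on $2^E$ whose support $\Omega$ is closed under taking subsets. Write $Y+i$ for $Y\cup\{i\}$, and call $i$ \emph{addable} to $Y$ if $i\notin Y$ and $Y+i\in\Omega$. For $s\in[0,1]$ set
\begin{equation}\label{eq:rates}
\mu_s(Y)=\sum_{S\supseteq Y}s^{|S\setminus Y|}\mu(S),
\qquad
\beta_i(Y)=\frac{\mu_s(Y+i)}{\mu_s(Y)}\quad(Y\in\Omega,\ i\notin Y),
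\end{equation}
and $\beta_i(Y)=0$ for $i\in Y$. We call the $\beta_i$ \emph{rates} and suppress their dependence on $s$. In words, $s\beta_i(Y)$ is the marginal of $i$ when $Y$ is forced to be occupied and all fugacities are multiplied by $s$.

\begin{theorem}[Log-Sobolev criterion]\label{thm:lsi}
Let $0<\delta\le1$ and $K\ge0$. Suppose that for all $s\in[0,1]$, all $Y\in\Omega$ and all $j$ addable to $Y$,
\begin{equation}\label{eq:hyp}
\beta_j(Y)\ge\delta
\qquad\text{and}\qquad
\sum_{i\in E}|\beta_i(Y+j)-\beta_i(Y)|\le K .
\end{equation}
Then $\mu$ satisfies the log-Sobolev inequality \eqref{eq:lsi} with $A=12(1+K)e^{9K}/\sqrt\delta$.
\end{theorem}

The random deletion used in the proof is the process behind the field dynamics \cite{CFYZ21} and the negative-fields localization \cite{CE22}. Our entropy formula \eqref{eq:entropy} is the analogue of the one for the Poisson--F\"ollmer process \cite{KL19,ALS24}, and propagating a gradient estimate along a flow is the Bakry--\'Emery method in its multiscale form \cite{BBD23}. This process is known to give modified log-Sobolev inequalities by comparison with a low-fugacity system \cite{CFYZ22,CE22}, or when the generating function is strongly log-concave \cite{CW26}. Under a spectral hypothesis in place of our $\ell_1$ bound, it gives the spectral gap \cite{CCC25} and a log-Sobolev inequality that loses a factor $\log m$ \cite{MY26}. What appears to be new here is to run the Gr\"onwall argument on the quantity $(\alpha-\beta)^2/(\alpha+\beta)$, where $\alpha$ and $\beta$ are the rates of two measures. This needs no low-fugacity base case and loses no factor depending on $m$.

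\section{Preliminaries}

\begin{definition}[Spectral independence \cite{ALO20}]
A \emph{pinning} $\tau$ prescribes the states of some edges and has positive probability. Let $\mu^\tau$ be the conditional law of the other edges. For distinct unpinned $e,e'$ with $0<\mu^\tau(e\in S)<1$, put
\[
J^\tau(e,e')=\mu^\tau(e'\in S\mid e\in S)-\mu^\tau(e'\in S\mid e\notin S),
\]
and let all other entries be zero. Then $\mu$ is \emph{$\eta$-spectrally independent} if, for every $\tau$, all eigenvalues of $J^\tau$ are at most $\eta$.
\end{definition}

For $g\ge0$ on the support $\Omega$, let $\Ent_\mu g=\bE_\mu[g\log g]-\bE_\mu g\,\log\bE_\mu g$. We write $\bE_i,\Var_i,\Cov_i,\Ent_i$ for quantities under $\mu$ conditioned on all coordinates except $i$. The Glauber dynamics is the self-adjoint operator $Q=\frac1m\sum_i\bE_i$, and its \emph{mixing time} is the number of steps needed to reach total variation distance $1/4$ from the worst starting state.

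\begin{definition}[Log-Sobolev inequalities]
The \emph{log-Sobolev inequality} with constant $A$ states that
\begin{equation}\label{eq:lsi}
\Ent_\mu g\le A\sum_{i\in E}\bE_\mu\Var_i\sqrt g\qquad\text{for all }g>0 .
\end{equation}
The \emph{modified log-Sobolev constant} is the largest $\rho$ with $\rho\Ent_\mu g\le\frac1m\sum_i\bE_\mu\Cov_i(g,\log g)$ for all $g>0$.
\end{definition}

The next lemma is standard; we include its proof for completeness.

\begin{lemma}\label{lem:mixing}
Suppose that $|\Omega|\ge2$ and \eqref{eq:lsi} holds. Then the modified log-Sobolev constant is at least $1/(Am)$ and the mixing time is at most $\lceil Am\log(8\log(1/\mu_{\min}))\rceil$, where $\mu_{\min}=\min_{S\in\Omega}\mu(S)$.
\end{lemma}

\begin{proof}
We have $\Var_i\sqrt g\le\Ent_i g\le\Cov_i(g,\log g)$. The second inequality is Jensen's. For the first, scale so that $\bE_ig=1$; then $\log y\ge2-2/\sqrt y$ gives $\Ent_ig\ge2-2\bE_i\sqrt g\ge1-(\bE_i\sqrt g)^2$. This proves the first claim. Moreover, by convexity,
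\[
\Ent_\mu(Qg)\le\frac1m\sum_i\Ent_\mu(\bE_ig)=\Ent_\mu g-\frac1m\sum_i\bE_\mu\Ent_ig\le\Big(1-\frac1{Am}\Big)\Ent_\mu g,
\]
and this extends to $g\ge0$ by continuity. The density of a point mass has entropy at most $\log(1/\mu_{\min})$. By Pinsker's inequality, the chain has mixed once the entropy is at most $1/8$.
\end{proof}

\section{Fast sampling for Holant problems with log-concave signatures}

Throughout this section the signatures are log-concave, satisfy $f_v(0)>0$, and are extended by zero beyond $d_v$. We exclude the trivial case $\mu(\emptyset)=1$. Let $r_v(k)=f_v(k+1)/f_v(k)$, read as $0$ when $f_v(k)=0$. Then $f_v(k+1)=r_v(k)f_v(k)$ for all $k$, and log-concavity says that \emph{$r_v$ is non-increasing}. The support of $\mu$ is downward closed.

The parameters are those of \cite{CG24}. Let $r_{\max}$ and $r_{\min}$ be the largest and smallest nonzero values of $r_v(k)$, let $\lambda_{\max}$ and $\lambda_{\min}$ be the largest and smallest edge weights, and let
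\[
P=P_{\max}=\max_{v\in V}\sum_{k=0}^{d_v}\binom{d_v}{k}\frac{f_v(k)}{f_v(0)}\,(r_{\max}\lambda_{\max})^k .
\]

\begin{theorem}[Holant problem {\cite[Theorem 13]{CG24}}]\label{thm:holant}
Let $G$ have maximum degree $\Delta$, and let all signatures be log-concave with $f_v(0)>0$. Then $\mu$ is $2(P_{\max}-1)$-spectrally independent. For some $C=C(\Delta,P_{\max},r_{\min},\lambda_{\min})$, the modified log-Sobolev constant of the Glauber dynamics is at least $1/(Cn)$ and its mixing time is at most $Cn\log n$.
\end{theorem}

Section~\ref{sec:si} bounds the influences, Section~\ref{sec:marginal} verifies \eqref{eq:hyp}, and Section~\ref{sec:main} concludes.

\subsection{Spectral independence}\label{sec:si}

Call a shift $a\in\bN^V$ \emph{feasible} if $f_v(a_v)>0$ for all $v$. For $F\subseteq E$ and feasible $a$, define a distribution on subsets of $F$, and its vector of marginals, by
\[
\pi_{F,a}(S)\propto\prod_{v\in V}f_v(a_v+\deg_S(v))\prod_{e\in S}\lambda_e,
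\qquad
x_{F,a}=\bE_{\pi_{F,a}}\one_S\in\bR^E .
\]
Let $e=uv\in F$. Conditioning on $e\notin S$, which is always possible, gives $\pi_{F-e,a}$. Conditioning on $e\in S$, when possible, gives $\pi_{F-e,\,a+\one_u+\one_v}$ on the other edges, and this shift is feasible. In particular, every $\mu^\tau$ has the form $\pi_{F,a}$.

\begin{proposition}\label{prop:shift}
If $a$ and $a+\one_v$ are feasible, then for every $F\subseteq E$,
\[
\|x_{F,a}-x_{F,a+\one_v}\|_1\le P\cdot\pi_{F,a}(\deg_S(v)>0)\le P-1 .
\]
\end{proposition}

\begin{proof}
The second inequality is Lemma~\ref{lem:empty} below. We prove the first by induction on $|F|$. Write $\pi,x$ for the shift $a$ and $\pi',x'$ for the shift $a+\one_v$. If no edge of $F$ meets $v$, then $\pi=\pi'$.

Otherwise, the density of $\pi'$ with respect to $\pi$ is proportional to $r_v(a_v+\deg_S(v))$. A random variable has nonpositive covariance with any non-increasing function of itself, so $\bE_{\pi'}\deg_S(v)\le\bE_\pi\deg_S(v)$. Hence some $e=uv\in F$ has $p:=\pi(e\in S)\ge q:=\pi'(e\in S)$.

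Let $x_0,x_1$ be the vectors of marginals of $\pi$ given $e\notin S$ and $e\in S$, and define $x_0',x_1'$ likewise. Omitting terms with coefficient zero, we have
\begin{equation}\label{eq:identity}
x-x'=(1-p)(x_0-x_0')+q\,(x_1-x_1')+(p-q)(x_1-x_0').
\end{equation}
Each difference compares two distributions on $F-e$ whose shifts differ by a unit vector: $\one_v$ in the first two cases and $\one_u$ in the third. The third also differs by $1$ in coordinate $e$. By induction, the three differences have norms at most $P\cdot\pi(\deg_S(v)>0\mid e\notin S)$, $P-1$ and $P$. The coefficients are nonnegative, so
\[
\|x-x'\|_1\le P\cdot\pi(\deg_S(v)>0,\ e\notin S)+P\cdot p=P\cdot\pi(\deg_S(v)>0).\qedhere
\]
\end{proof}

Occupying an edge adds two unit vectors to the shift. So for $\pi=\pi_{F,a}$ and any $e$ with $\pi(e\in S)>0$, two applications of the proposition give
\begin{equation}\label{eq:influence}
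\sum_{e'\ne e}\big|\pi(e'\in S\mid e\in S)-\pi(e'\in S\mid e\notin S)\big|\le2(P-1).
\end{equation}

\subsection{Marginal bounds}\label{sec:marginal}

The following lemma and the lower bound in Proposition~\ref{prop:rates} are the marginal estimates of \cite{CG24}.

\begin{lemma}\label{lem:empty}
For every $F$, feasible $a$ and vertex $v$, we have $\pi_{F,a}(\deg_S(v)=0)\ge1/P$.
\end{lemma}

\begin{proof}
Take $S\subseteq F\setminus E_v$ and add $k$ edges of $F\cap E_v$. Since all the $r_u$ are non-increasing, the weight is multiplied by at most
\[
\frac{f_v(a_v+k)}{f_v(a_v)}(r_{\max}\lambda_{\max})^k\le\frac{f_v(k)}{f_v(0)}(r_{\max}\lambda_{\max})^k .
\]
Summing over all sets of added edges gives a factor of at most $P$. Now sum over $S$.
\end{proof}

\begin{proposition}\label{prop:rates}
The distribution $\mu$ satisfies \eqref{eq:hyp} with $\delta=r_{\min}^2\lambda_{\min}/P^2\le1$ and $K=3(P-1)$.
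\end{proposition}

\begin{proof}
By continuity we may assume $s>0$. Let $j=uv$ be addable to $Y$, and let $\pi$ be the distribution $\pi_{E\setminus Y,\,\deg_Y}$ formed with the edge weights $s\bm\lambda$. By \eqref{eq:rates},
\[
s\beta_i(Y)=\pi(i\in S),\qquad s\beta_i(Y+j)=\pi(i\in S\mid j\in S)\quad(i\ne j).
\]
The preceding results apply to $\pi$ with the parameter $P_s$ of the weights $s\bm\lambda$. The sums defining $P$ have constant term $1$ and nonnegative terms, so $P_s-1\le s(P-1)$.

The marginal $\pi(i\in S)$ lies between the two conditional marginals given the state of $j$. By \eqref{eq:influence}, the terms $i\ne j$ of the sum in \eqref{eq:hyp} therefore total at most $2(P_s-1)/s\le2(P-1)$. By Lemma~\ref{lem:empty}, the term $i=j$ is $\beta_j(Y)\le(1-1/P_s)/s\le P-1$.

For the lower bound, apply Lemma~\ref{lem:empty} at $u$, and then at $v$ with the edges at $u$ removed. This gives $\pi(\deg_S(u)=\deg_S(v)=0)\ge P^{-2}$. Adding $j$ to such a set multiplies its weight by
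\[
s\lambda_j\,r_u(\deg_Y(u))\,r_v(\deg_Y(v))\ge s\lambda_{\min}r_{\min}^2,
\]
since both ratios are nonzero. Thus $\beta_j(Y)\ge\delta$. At $s=1$ the rates are probabilities, so $\delta\le1$.
\end{proof}

\subsection{Proofs of main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:holant}]
By \eqref{eq:influence}, all absolute row sums of $J^\tau$ are at most $2(P-1)$, and this bounds its eigenvalues. By Proposition~\ref{prop:rates} and Theorem~\ref{thm:lsi}, the log-Sobolev inequality holds with
\[
A=\frac{36P^2e^{27(P-1)}}{r_{\min}\sqrt{\lambda_{\min}}}.
\]
At $s=0$, condition \eqref{eq:hyp} gives $\delta\le\mu(S+j)/\mu(S)\le K$ for $j$ addable to $S$. Hence $\mu(\emptyset)\ge(1+K)^{-m}$ and $\mu_{\min}\ge(\delta/(1+K))^m$. Lemma~\ref{lem:mixing} and $m\le\Delta n/2$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Here $r_{\max}=r_{\min}=1$ and $P\le(1+\lambda)^\Delta$, and the bounds above are increasing in $P$.
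\end{proof}

\section{Log-Sobolev inequality for downward closed families}

This section proves Theorem~\ref{thm:lsi} and uses nothing about graphs. Fix $g>0$ with $\bE_\mu g=1$ and let $\nu=g\mu$. Define $\nu_s$ and rates $\alpha_i$ from $\nu$, just as \eqref{eq:rates} defines $\mu_s$ and $\beta_i$ from $\mu$. For $Y\in\Omega$, both $\mu_s(Y)$ and $\nu_s(Y)$ are polynomials in $s$ that are positive on $[0,1]$, so all derivatives below exist. At a state $Y$, sums over $i$ or $j$ run over the elements addable to $Y$; the rates of all other elements are zero. We write $\nabla_jh(Y)=h(Y+j)-h(Y)$.

\subsection{Random deletion}

Draw a set from $\nu$ and delete each of its elements independently with probability $s$. The result has law $p_s(Y)=(1-s)^{|Y|}\nu_s(Y)$. From $\partial_s\nu_s(Y)=\sum_j\nu_s(Y+j)$ we get
\[
\partial_sp_s(Y)=p_s(Y)\sum_j\alpha_j(Y)-\sum_{e\in Y}p_s(Y-e)\,\alpha_e(Y-e).
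\]
Therefore, for any function $h$ of $(s,Y)$ that is smooth in $s$,
\begin{equation}\label{eq:flow}
\frac{d}{ds}\bE_{p_s}h=\bE_{p_s}\cL h,\qquad\text{where}\quad\cL h=\partial_sh-\sum_j\alpha_j\nabla_jh .
\end{equation}

We measure the distance between the two families of rates by the triangular discrimination
\[
\Theta(\alpha,\beta)=\frac{(\alpha-\beta)^2}{\alpha+\beta},\qquad\Theta(0,0)=0 .
\]
This function is convex and homogeneous of degree one on $[0,\infty)^2$, and it satisfies
\begin{equation}\label{eq:hellinger}
(\sqrt\alpha-\sqrt\beta)^2\le\Theta(\alpha,\beta)\le2(\sqrt\alpha-\sqrt\beta)^2 .
\end{equation}
Put $\Theta_i=\Theta(\alpha_i,\beta_i)$ and $U(s)=\bE_{p_s}\sum_i\Theta_i$. We show that $U$ controls the entropy, that it grows at a bounded rate, and that $U(0)$ is controlled by the right side of \eqref{eq:lsi}.

\begin{lemma}\label{lem:entropy}
$\Ent_\mu g\le3\int_0^1(s\delta)^{-1/2}\,U(s)\,ds$.
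\end{lemma}

\begin{proof}
Let $h=\log(\nu_s/\mu_s)$. Then $\bE_{p_0}h=\Ent_\mu g$ and $\bE_{p_1}h=\log(\nu_1(\emptyset)/\mu_1(\emptyset))=0$. Also $\partial_sh=\sum_i(\alpha_i-\beta_i)$ and $\nabla_ih=\log(\alpha_i/\beta_i)$. So \eqref{eq:flow} gives
\begin{equation}\label{eq:entropy}
\Ent_\mu g=\int_0^1\bE_{p_s}\sum_i\Big(\alpha_i\log\frac{\alpha_i}{\beta_i}-\alpha_i+\beta_i\Big)\,ds .
\end{equation}
Since $\log y\le2(\sqrt y-1)$, we have $y\log y-y+1\le(2\sqrt y+1)(\sqrt y-1)^2$. Take $y=\alpha_i/\beta_i$. As $s\alpha_i$ is a probability and $\beta_i\ge\delta$, we have $y\le1/(s\delta)$. By \eqref{eq:hellinger}, the $i$th summand is at most $3(s\delta)^{-1/2}\Theta_i$.
\end{proof}

\subsection{Gr\"onwall estimate}

\begin{lemma}\label{lem:gronwall}
$U'(s)\le9K\,U(s)$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Fix $s$ and $Y$. An element that is not addable to $Y$ is not addable to any superset, so $\cL\Theta_e(Y)=0$ for every such element $e$. By \eqref{eq:flow} it suffices to show that $\sum_i\cL\Theta_i\le9K\sum_i\Theta_i$ at $Y$.

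For addable $i,j$ let $N_{ij}=\beta_j\nabla_j\beta_i$, that is,
\[
N_{ij}=\frac{\mu_s(Y+i+j)}{\mu_s(Y)}-\beta_i\beta_j\quad(i\ne j),\qquad N_{ii}=-\beta_i^2 .
\]
This matrix is symmetric, and $\sum_i|N_{ij}|\le K\beta_j$ by \eqref{eq:hyp}. The quotient rule gives $\partial_s\beta_i=\sum_jN_{ij}=\sum_j\beta_j\nabla_j\beta_i$, and in the same way $\partial_s\alpha_i=\sum_j\alpha_j\nabla_j\alpha_i$. Setting
\[
z_i=\frac{\alpha_i-\beta_i}{\beta_i},\qquad t_i=\frac{\alpha_i-\beta_i}{\alpha_i+\beta_i}\in[-1,1],
\]
we obtain $\cL\alpha_i=0$, $\cL\beta_i=-\sum_jN_{ij}z_j$ and $\Theta_i=\beta_iz_it_i$.

By convexity, $\nabla_j\Theta_i\ge\partial_\alpha\Theta\,\nabla_j\alpha_i+\partial_\beta\Theta\,\nabla_j\beta_i$, with the partial derivatives taken at $(\alpha_i,\beta_i)$. There $\partial_\beta\Theta=-2t_i-t_i^2$, so
\[
\cL\Theta_i\le\partial_\alpha\Theta\,\cL\alpha_i+\partial_\beta\Theta\,\cL\beta_i\le3\sum_j|N_{ij}|\,|t_i|\,|z_j| .
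\]
Now $z_j=t_j(z_j+2)$ with $z_j+2\ge1$. This gives $t_j^2\le z_jt_j$ and $|z_j|\le z_jt_j+2|t_j|$, and hence
\[
|t_i|\,|z_j|\le z_jt_j+t_i^2+t_j^2\le z_it_i+2z_jt_j .
\]
Summing and using the symmetry of $N$, we conclude that
\[
\sum_i\cL\Theta_i\le9\sum_jz_jt_j\sum_i|N_{ij}|\le9K\sum_j\Theta_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
Lemma~\ref{lem:gronwall} gives $U(s)\le e^{9K}U(0)$, so $\Ent_\mu g\le6e^{9K}\delta^{-1/2}\,U(0)$ by Lemma~\ref{lem:entropy}.

At $s=0$ we have $p_0=\nu$, $\beta_i(S)=\mu(S+i)/\mu(S)$ and $\alpha_i(S)=\nu(S+i)/\nu(S)$. By homogeneity and \eqref{eq:hellinger},
\[
U(0)=\sum_{S\in\Omega}\sum_i\mu(S+i)\,\Theta\big(g(S+i),g(S)\big)
\le2\sum_{S\in\Omega}\sum_i\mu(S+i)\,\big(\nabla_i\sqrt g(S)\big)^2 .
\]
On the other hand,
\[
\sum_{e\in E}\bE_\mu\Var_e\sqrt g=\sum_{S\in\Omega}\sum_i\frac{\mu(S+i)}{1+\beta_i(S)}\,\big(\nabla_i\sqrt g(S)\big)^2 ,
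\]
and the diagonal term of the sum in \eqref{eq:hyp} shows that $\beta_i(S)\le K$. Thus $U(0)\le2(1+K)\sum_{e}\bE_\mu\Var_e\sqrt g$. This proves \eqref{eq:lsi} when $\bE_\mu g=1$, and the general case follows by scaling.
\end{proof}

\end{document}
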